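\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{natbib}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}

\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\Var{\operatorname{Var}}
\def\Word{W^{\mathrm{ord}}}
\def\Wan{W^{\mathrm{an}}}
\def\Wall{W^{\mathrm{all}}}

\begin{document}

\title{Anonymity equalizes voting power in large societies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A society chooses between two alternatives using an anonymous and Bayesian incentive compatible mechanism without transfers. Values are independent, and some agents have more at stake than others. Reported intensities can be used to give these agents more power, but we show that this possibility vanishes in large societies. If the value distributions overlap then every mechanism distributes power almost equally, and a qualified majority rule is asymptotically optimal. With $n$ agents and likelihood ratios bounded by $1/\epsilon$, the sharp condition for this conclusion is $n\epsilon\to\infty$. We also find the rate. In generic large replicas majority rule is never exactly optimal, yet in close decisions without ties the optimal mechanism improves on it by only $\exp(-\Theta(n^{1/3}))$.
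\end{abstract}

\newpage
\section{Introduction}

A pension fund asks its members to approve a change in its investment policy. Members close to retirement usually have a great deal at stake, while those who have just joined usually have little. A utilitarian planner would weight the votes accordingly, but the fund's charter requires unsigned ballots and forbids payments. The planner is still free to ask members how much they care, and to process the answers in any way she likes. Can she use this freedom to recover the benefits of weighted voting?

\citet{AJK} show that sometimes she can. With two agents a majority rule is optimal, but for every $n\ge3$ there are environments in which an anonymous cardinal mechanism does better. In their leading example it does almost as well as weighted voting. They ask how much of the cost of anonymity should be attributed to the use of ordinal rules. We answer this question for large societies, and the answer is essentially none of it. If the value distributions come from a compact family whose members overlap, then every anonymous and incentive compatible mechanism distributes power almost equally, and a qualified majority rule is asymptotically optimal (Theorem \ref{thm-large}).

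We then determine how large the society must be and how much is left to gain. If likelihood ratios between agents are at most $1/\epsilon$, an explicit inequality shows that cardinal mechanisms lose their advantage once $n$ is large relative to $1/\epsilon$. This threshold is sharp (Theorem \ref{thm-threshold}). For fixed $\epsilon$ the advantage is extremely small. In a close decision weighted voting raises total welfare by an amount of order $\sqrt n$. An anonymous mechanism raises it by $O(1/n)$, and by at most $\exp(-cn^{1/3})$ if no vote count leaves the planner nearly indifferent (Theorem \ref{thm-upper}). The exponent $1/3$ is exact (Theorem \ref{thm-lower}). The last result also shows that the strict suboptimality of ordinal rules, previously established in specially constructed environments, is generic in large replicas.

The reason for the equalization is the following. Under an anonymous mechanism, the power of an agent is determined by the distribution of the unsigned ballots of everybody else. Two agents can have different power only to the extent that these ballots reveal which of the two is missing. In a small committee whose members tend to submit distinctive reports this is easy to tell. In a large society the absence of one agent is masked by the random fluctuations in the reports of the others. The difficulty is that power is itself of order $1/\sqrt n$, so the masking has to be established on a finer scale than that.

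\section{Set up}

We use the model of \citet{AJK}. The agents in $N=\{1,\ldots,n\}$, $n\ge2$, decide whether to adopt a reform. Agent $i$ privately observes her value $\tilde v_i$ for the reform, and her utility from the status quo is zero. The values are independent and $\tilde v_i$ has distribution $G_i$. Our standing assumptions are:
\begin{enumerate}
\item Values lie in a Borel set $V\subseteq\RR\setminus\{0\}$, whose positive and negative parts are $V^+$ and $V^-$.
\item $\EE|\tilde v_i|<\infty$ and $p_i:=G_i(V^+)\in(0,1)$ for every $i$.
\end{enumerate}

Let $x$ be the indicator function of $V^+$, let $x_i=x(\tilde v_i)$, and let $K=\sum_ix_i$ be the number of supporters of the reform. Put $U_i^+=\EE(\tilde v_i\mid x_i=1)$ and $U_i^-=\EE(|\tilde v_i|\mid x_i=0)$. The \emph{stake} of agent $i$ is $u_i=U_i^++U_i^-$. With $\sigma_i^2=p_i(1-p_i)$, we write
\[
\mu=\sum_i\EE\tilde v_i,\qquad \sigma^2=\sum_i\sigma_i^2,\qquad
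\bar u=\frac1{\sigma^2}\sum_i\sigma_i^2u_i,\qquad D^2=\sum_i\sigma_i^2(u_i-\bar u)^2 .
\]
Thus $D$ measures the inequality of the stakes.

A Social Choice Function (SCF) is a Borel map $f:V^n\to[0,1]$, the probability of reform. For any bounded Borel $h:V^n\to\RR$ let $Q_i^h(v)=\EE h(v,\tilde v_{-i})$, where $v$ is placed in coordinate $i$, and let $W(h)=\EE[h(\tilde v)\sum_i\tilde v_i]$. We often omit the argument $\tilde v$ and the superscript $h$.

\begin{definition}
A function on $V^n$ is \emph{anonymous} if it is invariant under permutations of the coordinates, and \emph{ordinal} if it depends only on their signs. A SCF $f$ is \emph{Bayesian Incentive Compatible} (BIC) if $vQ_i^f(v)\ge vQ_i^f(v')$ for all $i$ and all $v,v'\in V$.
\end{definition}

Call $h$ \emph{flat} if each $Q_i^h$ is constant on $V^+$ and constant on $V^-$. The first constant minus the second is the \emph{power} of agent $i$, denoted $w_i=w_i(h)$. Directly from the definition, a SCF is BIC if and only if it is flat and all powers are non-negative. If $h$ is flat then $\EE[h(x_i-p_i)]=\sigma_i^2w_i$ and
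\begin{equation}\label{eq-W}
W(h)=\EE\Big[h\sum_i(u_ix_i-U_i^-)\Big]=\mu\,\EE h+\sum_i\sigma_i^2u_iw_i .
\end{equation}

We compare three levels of welfare, $\Word\le\Wan\le\Wall$. They are the suprema of $W$ over the BIC SCFs that are ordinal and anonymous, over those that are anonymous, and over all BIC SCFs. By (\ref{eq-W}), $\Wall$ is attained by the weighted majority rule that adopts the reform when $\sum_iu_ix_i>\sum_iU_i^-$ \citep{AK}.

To describe $\Word$, let
\[
m(l)=\EE\Big(\sum_i\tilde v_i\;\Big|\;K=l\Big)=\sum_iu_i\PP(x_i=1\mid K=l)-\sum_iU_i^- .
\]
Each $\PP(x_i=1\mid K=l)$ is non-decreasing in $l$, because $K-x_i$ has a log-concave distribution \citep[cf.][]{Efron}. These probabilities sum to $l$, so
\begin{equation}\label{eq-m}
\min_iu_i\le m(l+1)-m(l)\le\max_iu_i .
\end{equation}
Also $m(0)<0<m(n)$. Throughout the paper $k=\min\{l:m(l)>0\}$. The qualified majority rule $f^{(k)}=\mathbf 1\{K\ge k\}$ attains $\Word$.

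Our first lemma says that improving on majority rule requires unequal power.

\begin{lemma}\label{lem-reduction}
Suppose that for every anonymous BIC SCF there is an agent $j$ with $|\sum_i\sigma_i^2(u_i-\bar u)(w_i-w_j)|\le\eta$. Then both $\Word$ and $\Wan$ are within $\eta$ of $\EE\big(\mu+\bar u(K-\EE K)\big)^+$.
\end{lemma}

Indeed, since $\sum_i\sigma_i^2(u_i-\bar u)=0$, equation (\ref{eq-W}) can be written as
\[
W(f)=\EE\big[f\cdot(\mu+\bar u(K-\EE K))\big]+\sum_i\sigma_i^2(u_i-\bar u)(w_i-w_j).
\]
The first term is maximized by a threshold rule in $K$, which is ordinal, anonymous and BIC.

\section{Optimal mechanisms}

\subsection{Large societies}

We begin with a result that allows all agents to have different distributions and puts no bound on likelihood ratios.

\begin{theorem}\label{thm-large}
Let $\mathcal G$ be a family of distributions on $V$ that satisfy the standing assumptions. Suppose that $\mathcal G$ is compact in total variation, that its first absolute moments are bounded, and that no two of its members are mutually singular. Then, uniformly over $G_1,\ldots,G_n\in\mathcal G$ and over anonymous BIC SCFs,
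\[
\frac1{n^2}\sum_{i,j}|w_i-w_j|=o\Big(\frac1{\sqrt n}\Big)
\qquad\text{and}\qquad \Wan-\Word=o(\sqrt n).
\]
\end{theorem}

The theorem covers any finite collection of distributions with positive densities. It also covers normal distributions whose mean and variance range over a compact subset of $\RR\times(0,\infty)$. The proof is in Appendix \ref{app-large}. It expresses $w_i-w_j$ as the effect of two simultaneous changes, reversing one vote and exchanging $G_i$ for $G_j$. One group of agents masks the first change, a disjoint group masks the second, and the two bounds multiply.

\begin{corollary}\label{cor-price}
Let $Z$ be standard normal. Under the assumptions of Theorem \ref{thm-large},
\[
\Wan=\EE(\mu+\sigma\bar uZ)^++o(\sqrt n),\qquad
\Wall=\EE\big(\mu+\sqrt{\sigma^2\bar u^2+D^2}\,Z\big)^++o(\sqrt n).
\]
In particular, if the decision is close ($\mu=O(\sqrt n)$) and the stakes are unequal ($\liminf D^2/n>0$), then $\Wall-\Word$ is of order $\sqrt n$ and
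\begin{equation}\label{eq-share}
\frac{\Wan-\Word}{\Wall-\Word}\longrightarrow0 .
\end{equation}
\end{corollary}

The ratio in (\ref{eq-share}) is the share of the loss from `one person, one vote' that cardinal mechanisms can recover.

\subsection{How large is large?}

Say that the environment has \emph{overlap} $\epsilon\in(0,1]$ if $G_i\ge\epsilon G_j$, as measures, for all $i$ and $j$. The following variant of the example of \citet{AJK} has this property.

\begin{example}\label{ex-two}
Fix $M>1$ and let $n$ be even. Half of the agents have high stakes and half have low stakes. The probabilities of their values are proportional to the entries of the table.
\begin{center}
\begin{tabular}{c||c|c|c|c|}
$V$ & $-M$ & $-1$ & $1$ & $M$\\ \hline
high stakes & $1$ & $\epsilon$ & $\epsilon$ & $1$\\ \hline
low stakes & $\epsilon$ & $1$ & $1$ & $\epsilon$\\ \hline
\end{tabular}
\end{center}
\end{example}

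\begin{theorem}\label{thm-threshold}
(i) In any environment with overlap $\epsilon$, for every anonymous BIC SCF and every agent $j$,
\[
\sum_i\sigma_i^2(w_i-w_j)^2\le\frac2{n\epsilon}.
\]
Consequently, $\Wan-\Word\le D\sqrt{8/(n\epsilon)}$.

(ii) In Example \ref{ex-two}, let $n\to\infty$ and $n\epsilon\to\lambda\in[0,\infty)$, and put $\theta=\frac{M-1}{M+1}$. Then
\[
\lim\frac{\Wall}{\Word}=\sqrt{1+\theta^2}
\qquad\text{and}\qquad
\liminf\frac{\Wan}{\Word}\ge\sqrt{1+e^{-4\lambda}\theta^2}.
\]
\end{theorem}

Hence in Example \ref{ex-two}, with $\epsilon\le1/2$, the share in (\ref{eq-share}) tends to zero \emph{if and only if} $n\epsilon\to\infty$. When $n\epsilon\to0$ it tends to one, and anonymity is asymptotically costless.

The proof is in Appendix \ref{app-threshold}. The mechanism in part (ii) is built on a parity check. Each agent's power depends on the number of \emph{other} agents who report $\pm M$. It is high if this number has the parity of $n/2-1$, and low otherwise. Nobody can affect her own power by exaggerating, so the mechanism is BIC. It favors the high-stakes agents as long as the expected number of atypical reports stays bounded.

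\subsection{The exact gain from cardinal information}

For fixed overlap much more is true. Define the \emph{margin} of the environment by $\gamma=\min_l|m(l)|$. It is zero precisely when some vote count leaves the planner indifferent. If all distributions are symmetric around zero and $n$ is odd, then $f^{(k)}$ is simple majority and $\gamma=\bar u/2$.

\begin{theorem}\label{thm-upper}
For every $\epsilon>0$ there are $c,C>0$ with the following property. In any environment with overlap $\epsilon$ in which $p_i\in[\epsilon,1-\epsilon]$ and $u_i\in[\epsilon,1/\epsilon]$ for all $i$, every anonymous BIC SCF $f$ satisfies
\[
W(f)-W(f^{(k)})+\frac\gamma2\,\EE|f-f^{(k)}|\;\le\;\frac Cn\exp\big(-c(n\gamma^2)^{1/3}\big).
\]
\end{theorem}

The bound concerns total welfare, not welfare per capita, and it does not depend on the size of $V$ or on the number of distinct distributions. It also describes the optimal mechanism. If $\gamma$ is bounded away from zero, then any mechanism that does at least as well as majority rule makes the same decision as majority rule, except with probability $O(\exp(-c'n^{1/3}))$.

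One might suspect that majority rule is exactly optimal for large $n$. Generically it is not. A \emph{replica} has $n_t=\alpha_tn$ agents with distribution $F_t$, $t=1,\ldots,T$, where the shares $\alpha_t>0$ and the mutually absolutely continuous distributions $F_t$ are fixed. Let $F_t^\pm$ be $F_t$ conditioned on $V^\pm$. We call the types \emph{generic} if $F_1^+,\ldots,F_T^+$ are linearly independent, $F_1^-,\ldots,F_T^-$ are linearly independent, and the $T$ stakes are not all equal. When $V^+$ and $V^-$ are finite with at least $T$ points each, this holds for almost every choice of distributions.

\begin{theorem}\label{thm-lower}
For any generic types and any shares there is a constant $C$ such that, in every sufficiently large replica,
\[
\Wan-\Word\ge\PP(K=k)\exp(-Cn^{1/3}).
\]
In particular, no ordinal SCF is optimal.
\end{theorem}

The two theorems match whenever the margin is bounded away from zero and $\PP(K=k)$ decays at most polynomially. Here is the simplest case.

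\begin{corollary}
Suppose that the types are generic, symmetric around zero, and have positive overlap. Then along replicas of odd size, $\Wan-\Word=\exp(-\Theta(n^{1/3}))$.
\end{corollary}

The proofs of Theorems \ref{thm-upper} and \ref{thm-lower} are in Appendices \ref{app-upper} and \ref{app-lower}. Informally, the exponent arises as follows.

\medskip
\underline{Step 1:} Virtual welfare.\\
There are many anonymous functions $\Phi$ such that $W(f)=\EE(f\Phi)$ for all anonymous BIC $f$. Majority rule is nearly optimal if one of them nearly always has the sign of $m(K)$.

\medskip
\underline{Step 2:} Two orders of cancellation.\\
Let $\rho$ be the distance of the empirical distribution of reports from its mean. We construct a $\Phi$ for which $\Phi-m(K)$ is of order $|K-k|\rho+n\rho^3$. Near the threshold there are no terms of order $n\rho$ or $n\rho^2$. Overturning the majority then requires $\rho$ of order $n^{-1/3}$, and such a deviation has probability about $\exp(-n\rho^2)=\exp(-n^{1/3})$.

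\medskip
\underline{Step 3:} No third cancellation.\\
For generic types no choice of $\Phi$ removes the cubic term as well. Duality turns this fact into a mechanism that improves on majority rule.

\section{Remarks and related literature}

The welfare comparison of binary voting rules goes back to \citet{Rae}. When agents are ex-ante identical, qualified majority is optimal among all BIC mechanisms \citep{ST}. With heterogeneous agents optimal rules are weighted \citep{BJ,AK}, and \citet{Azrieli} studies the loss from insisting on equal votes in an ordinal model. The closest paper is \citet{AJK}, whose examples show that the ordinal calculation can greatly overstate the cost of anonymity. Corollary \ref{cor-price} shows that it is asymptotically correct. Their construction fixes $n$ and lets the overlap go to zero, so it lies on the other side of the threshold in Theorem \ref{thm-threshold}.

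That an unordered sample hides a change in one of its distributions is an old idea in compound decision theory. Lemma \ref{lem-twins} below is a quantitative form of a result in \citet{HR}, and \citet{HNW} prove total variation bounds of order $1/\sqrt n$ for general families. Applied directly, such bounds give $|w_i-w_j|=O(1/\sqrt n)$. This is not enough here, since average power is at most of that order to begin with \citep{AS}. The device of marking agents who draw from a common component of their distributions, which we use repeatedly, is borrowed from work on privacy amplification by shuffling \citep{BBGN,FMT}.

\citet{DP} and \citet{AJ} show that symmetric rules can produce highly discriminatory outcomes when agents use different strategies. In voting with a fixed ballot, this does not survive noise. Lemma \ref{lem-menus}, which underlies Theorem \ref{thm-threshold}, uses neither incentives nor the structure of $V$. Consider any anonymous game form with $b$ messages, in which each message is independently replaced by a uniformly random one with probability $\eta$. In any equilibrium, symmetric or not, every agent sends every message with probability at least $\epsilon=\eta/b$, and her power is $w_i=(1-\eta)(\max Q_i-\min Q_i)$. The $i$th variance in Lemma \ref{lem-menus} is then at least $\epsilon(w_i-w_j)^2/2$, so $\sum_i(w_i-w_j)^2\le4/(n\epsilon^2)$.

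Some questions remain. Our upper bounds are additive. If the reform is so unpopular that $\Word$ is exponentially small, they do not control the ratio $\Wan/\Word$. We have not tried to optimize the constants in Theorem \ref{thm-upper}, and we do not determine the exact limit of $\Wan/\Word$ in Example \ref{ex-two} when $0<\lambda<\infty$.

\appendix

\section{Proofs}

The letters $c$ and $C$ denote positive constants that may change from line to line. Other auxiliary notation is local to each subsection. We write $\EE[Y;E]$ for $\EE[Y\mathbf 1_E]$.

For finite signed measures $\eta,\eta'$ on powers of $V$, let $\eta\eta'$ be the product measure averaged over all permutations of the coordinates. This multiplication is bilinear, commutative and associative. It satisfies $\|\eta\eta'\|\le\|\eta\|\,\|\eta'\|$, where $\|\eta\|$ is the total mass of $|\eta|$. Put $P_A=\prod_{i\in A}G_i$, and write $P_{-i}$, $P_{-ij}$, and so on when $A$ consists of all agents but the listed ones. Let $\langle h,\eta\rangle=\int h\,d\eta$. If $h$ is anonymous and flat, and $\eta$ is a signed measure on $V$ with $\eta(V)=0$, then
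\begin{equation}\label{eq-flat}
\langle h,\eta P_{-i}\rangle=\int Q_i^h\,d\eta=\eta(V^+)\,w_i .
\end{equation}

\subsection{Proof of Theorem \ref{thm-large}}\label{app-large}

By compactness there is $a>0$ such that, for all $G,G'\in\mathcal G$, we have $G(V^\pm)\ge a$ and the minimum $G\wedge G'$ has mass at least $a$. In particular the stakes are bounded. The following two lemmas provide the two masking bounds.

\begin{lemma}\label{lem-switch}
Let $\nu$ be a probability measure and let $A$ be a non-empty set of agents with $\|G_i-\nu\|\le a/2$ for $i\in A$. Then there is a signed measure $\delta$ with $\delta(V^+)=1$, $\delta(V^-)=-1$ and $\|\delta P_A\|\le4a^{-2}|A|^{-1/2}$.
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{lem-switch}:}\\
The measure $G_i\wedge\nu$ gives mass at least $a/2$ to each of $V^+$ and $V^-$. So there is a probability measure $F_i$ with $F_i(V^+)=1/2$ and $aF_i\le G_i\wedge\nu$. Write $G_i=aF_i+(1-a)H_i$. Let $\delta_i$ have density $2x-1$ with respect to $F_i$, and put $\delta=\frac2{|A|}\sum_{i\in A}\delta_i$.

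Let $J\subseteq A$ contain each agent independently with probability $a$, and let $\Pi_J=\prod_{i\in J}F_i\prod_{i\in A\setminus J}H_i$. Then $P_A=\EE\,\Pi_J$, so
\[
a\sum_{i\in A}\delta_iP_A=\EE\Big[\sum_{i\in A}(a-\mathbf 1_{i\in J})\delta_i\,\Pi_J\Big]+\EE\Big[\sum_{i\in J}\delta_i\,\Pi_J\Big].
\]
The coefficients $a-\mathbf 1_{i\in J}$ are independent and centered, and $|d\delta_i/d\nu|\le1/a$. By Cauchy--Schwarz the first term has norm at most $\sqrt{|A|}/a$.

For the second term, commutativity shows that $\sum_{i\in J}\delta_i\prod_{j\in J}F_j$ is the symmetrization of the measure with density
\[
\sum_{i\in J}\frac{dF_i}{d\nu}(v_0)\,(2x(v_i)-1)
\]
with respect to $\nu\otimes\bigotimes_{j\in J}F_j$. The summands are orthogonal and bounded by $1/a$, so this term too has norm at most $\sqrt{|A|}/a$. \hfill\qed

\begin{lemma}\label{lem-twins}
For $G,G'\in\mathcal G$ and every integer $r\ge1$, $\|(G-G')G^rG'^r\|\le2/\sqrt{ar}$.
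\end{lemma}

\noindent\textbf{Proof of Lemma \ref{lem-twins}:}\\
Choose a probability measure $\nu$ with $a\nu\le G\wedge G'$. Under $G$ the function $\psi=d\nu/dG-1$ has mean zero and variance at most $1/a$. The density of $(\nu-G)G^r$ with respect to $G^{r+1}$ is the average of $\psi$ over the $r+1$ coordinates. Hence $\|(\nu-G)G^r\|\le1/\sqrt{ar}$. The same holds for $G'$, and the triangle inequality gives the result. \hfill\qed

\bigskip

We now prove the theorem. Cover $\mathcal G$ by finitely many balls of radius $a/2$. One of them contains the distributions of a set $A_0$ of at least $cn$ agents. Next, fix $r$ and partition $\mathcal G$ into finitely many cells of diameter at most $r^{-2}$. Call an agent \emph{typical} if her cell contains the distributions of at least $2r+2$ agents. The number of other agents is at most some $b_r$ that does not depend on $n$.

Let $i\ne j$ be typical. Choose a set $B$ of $2r$ further agents, $r$ from the cell of $i$ and $r$ from the cell of $j$. Then $\|P_B-G_i^rG_j^r\|\le2/r$, so Lemma \ref{lem-twins} gives $\|(G_j-G_i)P_B\|\le C/\sqrt r$. Take $\delta$ from Lemma \ref{lem-switch} for $A=A_0\setminus(B\cup\{i,j\})$. If $f$ is anonymous and BIC, then by (\ref{eq-flat}), for $n$ large in terms of $r$,
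\[
|w_i-w_j|=|\langle f,\delta(G_j-G_i)P_{-ij}\rangle|\le\|\delta P_A\|\,\|(G_j-G_i)P_B\|\le\frac C{\sqrt{rn}} .
\]
For all other pairs $|w_i-w_j|\le1$. Thus $n^{-2}\sum_{i,j}|w_i-w_j|\le C/\sqrt{rn}+2b_r/n$. Since $r$ is arbitrary and $C$ does not depend on it, the first claim follows. For some $j$ we then have $\sum_i|w_i-w_j|=o(\sqrt n)$, and Lemma \ref{lem-reduction} gives the second claim. \hfill\qed

\bigskip

For Corollary \ref{cor-price}, Lemma \ref{lem-reduction} gives $\Wan=\EE(\mu+\bar u\sum_i(x_i-p_i))^++o(\sqrt n)$, while $\Wall=\EE(\mu+\sum_iu_i(x_i-p_i))^+$. Both sums have independent, centered and uniformly bounded terms. By the Berry--Esseen bound for Lipschitz functions, replacing them by normal variables of the same variance changes the expectations by $O(1)$. Finally, $\EE(b+sZ)^+$ is continuous in $(b,s)$ and strictly increasing in $s\ge0$. After dividing by $\sqrt n$, this gives the last assertion of the corollary.

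\subsection{Proof of Theorem \ref{thm-threshold}}\label{app-threshold}

Part (i) rests on an inequality that holds for all anonymous functions, whether or not they are BIC.

\begin{lemma}\label{lem-menus}
If the environment has overlap $\epsilon$ and $f:V^n\to[0,1]$ is anonymous, then for every $j$,
\[
\sum_i\Var\big(Q_i(\tilde v_i)-Q_j(\tilde v_i)\big)\le\frac2{n\epsilon}.
\]
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{lem-menus}:}\\
Let $g_i$ be the density of $G_i$ with respect to a common dominating measure, and let $g=\min_ig_i$, so that $g\ge\epsilon\max_ig_i$. Put $a=\int g$, let $\nu$ have density $g/a$, and write $G_i=a\nu+(1-a)H_i$. The function $\psi_i=d(G_j-G_i)/d\nu$ has mean zero under $\nu$, and
\[
\int\psi_i^2\,d\nu=a\int\frac{(g_j-g_i)^2}g\le\frac a\epsilon\int|g_j-g_i|\le\frac{2a}\epsilon .
\]

Split $N\setminus\{j\}$ into sets $A$ and $B$, each of size at least $n/2-1$, and draw a profile $X$ with independent coordinates as follows. Each $i\in A$ draws from $G_i$, and agent $j$ draws from $\nu$. Each $l\in B$ is marked with probability $a$; she draws from $\nu$ if marked and from $H_l$ otherwise. Let $J$ consist of $j$ and the marked agents, and put $L_i=|J|^{-1}\sum_{l\in J}\psi_i(X_l)$. For $i\in A$ and $v\in V$,
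\[
Q_i(v)-Q_j(v)=\EE[f(v,X_{-i})\psi_i(X_j)]=\EE[f(v,X_{-i})L_i].
\]
The first equality uses anonymity. The second also uses the fact that, given $J$, the coordinates in $J$ are i.i.d. Since $|J|-1$ is binomial with parameters $|B|$ and $a$,
\[
\EE L_i^2\le\frac{2a}\epsilon\,\EE\frac1{|J|}\le\frac{2a}\epsilon\cdot\frac1{a(|B|+1)}\le\frac4{n\epsilon}.
\]

Let $Y=(J,(X_l)_{l\notin A})$. It determines $L_i$ and is independent of $(X_i)_{i\in A}$. Put $f_i=\EE(f(X)\mid X_i,Y)-\EE(f(X)\mid Y)$. The centered version of $Q_i(X_i)-Q_j(X_i)$ is $\EE(f_iL_i\mid X_i)$, so by Cauchy--Schwarz its variance is at most $\EE f_i^2\cdot\EE L_i^2$. The $f_i$, $i\in A$, are projections of $f(X)-\EE f(X)$ on mutually orthogonal subspaces. Hence $\sum_{i\in A}\EE f_i^2\le\Var f(X)\le1/4$. The agents in $A$ therefore contribute at most $1/(n\epsilon)$ to the sum. Exchanging $A$ and $B$ completes the proof. \hfill\qed

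\bigskip

If $f$ is BIC then the $i$th variance in Lemma \ref{lem-menus} is $\sigma_i^2(w_i-w_j)^2$. By Cauchy--Schwarz, Lemma \ref{lem-reduction} applies with $\eta=D\sqrt{2/(n\epsilon)}$. This proves part (i).

We turn to part (ii). Signs are independent fair coins, independent of the magnitudes, and the two stakes tend to $2M$ and $2$. Write $\kappa=(M+1)/(2\sqrt{2\pi})$. By the central limit theorem, $\Word/\sqrt n\to\kappa$ and $\Wall/\sqrt n\to\kappa\sqrt{1+\theta^2}$.

Let $\rho=e^{-2\lambda}$ and $s=\sqrt{1+\rho^2\theta^2}$, and fix $\eta\in(0,1)$. Put $b_n=s^{-1}\sqrt{2/(\pi n)}$. For integers $l$ define
\[
\omega(l)=(1-\eta)\,b_n\big(1-(-1)^{l-n/2}\rho\theta\big)\quad\text{if }|l-n/2|\le n^{2/3},
\]
and $\omega(l)=0$ otherwise. Call a report \emph{large} if it is $\pm M$ and \emph{small} otherwise.

\begin{lemma}\label{lem-parity}
For large $n$ there is an anonymous SCF with the following property. Conditional on any magnitudes of the reports, an agent who faces $l$ large reports of others obtains the reform with probability $\frac12+\frac12\omega(l)$ if her report is positive and $\frac12-\frac12\omega(l)$ if it is negative.
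\end{lemma}

\noindent\textbf{Proof of Lemma \ref{lem-parity}:}\\
We define the SCF separately for each total number $L$ of large reports. Let $S_1$ and $S_2$ be the sums of the signs of the large and of the small reports. Consider functions $g(S_1,S_2)\in[0,1]$ with mean $1/2$. Under such a function the conditional powers of a large and of a small report are $2\EE(gS_1)/L$ and $2\EE(gS_2)/(n-L)$. We need this pair to be $(\omega(L-1),\omega(L))$. If both numbers are zero, take $g=1/2$.

Otherwise $|L-n/2|\le n^{2/3}+1$. The set of attainable pairs is convex, and it is invariant under a change of sign of either coordinate. With any non-negative pair it therefore contains all smaller non-negative pairs. Now take a weighted majority rule, with fair tie-breaking, that gives weight $1+\rho\theta$ to one class of reports and $1-\rho\theta$ to the other. The weighted sum has variance $(1+o(1))ns^2$. By the bivariate central limit theorem and uniform integrability, the power of a report is $(1+o(1))b_n$ times its weight, uniformly in $L$. Since $L-1$ and $L$ have opposite parities, for large $n$ one of the two assignments of weights yields a pair that dominates $(\omega(L-1),\omega(L))$. \hfill\qed

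\bigskip

The SCF $f$ of Lemma \ref{lem-parity} is BIC, because an agent's own magnitude does not affect $l$ and $\omega\ge0$. If all other agents have the magnitude that is more likely for their type, then $l=n/2-1$ for a high-stakes agent and $l=n/2$ for a low-stakes agent. Each atypical magnitude changes $l$ by one. The number of atypical magnitudes among the others is binomial with parameters $n-1$ and $\epsilon/(1+\epsilon)$. It is bounded in probability, and it is even with probability tending to $(1+\rho)/2$. Hence the powers of the high and low types are $(1-\eta)b_n(1\pm\rho^2\theta+o(1))$. By (\ref{eq-W}),
\[
W(f)=\frac n4(1-\eta)b_n\big(M(1+\rho^2\theta)+1-\rho^2\theta+o(1)\big)=(1-\eta+o(1))\,\kappa s\sqrt n .
\]
Since $\eta$ is arbitrary, part (ii) follows. \hfill\qed

\subsection{Proof of Theorem \ref{thm-upper}}\label{app-upper}

Here constants depend only on $\epsilon$. We have $\gamma\le1/\epsilon$ by (\ref{eq-m}) and $|W(f)|\le n/\epsilon$, so we may assume that $n$ is large. For $q\ge1$ write $\|Y\|_{q,l}=(\EE[|Y|^q;K=l])^{1/q}$. Call a signed measure $\eta$ on $V$ a \emph{perturbation} if $\eta(V)=0$ and $|\eta|\le2\epsilon^{-2}G_i$ for every $i$. The first lemma shows that each perturbation contributes a factor $\sqrt{q/n}$.

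\begin{lemma}\label{lem-smooth}
Let $1\le r\le3$, let $\eta_1,\ldots,\eta_r$ be perturbations, and let $i_1,\ldots,i_r$ be distinct agents. There is an anonymous function $\zeta$ such that $\langle h,\eta_1\cdots\eta_rP_{-i_1\ldots i_r}\rangle=\EE(h\zeta)$ for all bounded anonymous $h$, and
\[
\|\zeta\|_{q,l}\le Cn^{-1/(2q)}(q/n)^{r/2}\qquad\text{for all }q\ge1\text{ and all }l .
\]
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{lem-smooth}:}\\
Partition $N$ into sets $A_0,\ldots,A_r$ of size at least $\lfloor n/4\rfloor$ with $i_s\in A_s$. For $s\ge1$ and $j\in A_s\setminus\{i_s\}$, write $G_j=\epsilon G_{i_s}+(1-\epsilon)H_j$. Generate $\tilde v_j$ from this mixture, and mark $j$ if the first component is used. Let $J_s$ consist of $i_s$ and the marked agents of $A_s$. Put $\psi_s=d\eta_s/dG_{i_s}$ and $L_s=|J_s|^{-1}\sum_{j\in J_s}\psi_s(\tilde v_j)$. Given the marks, the values in $J_s$ are i.i.d., so
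\[
\langle h,\eta_1\cdots\eta_rP_{-i_1\ldots i_r}\rangle=\EE\Big[h\prod_s\psi_s(\tilde v_{i_s})\Big]=\EE\Big[h\prod_sL_s\Big].
\]
Let $\zeta$ be the conditional expectation of $\prod_sL_s$ given the unordered profile.

The function $\psi_s$ is centered under $G_{i_s}$ and bounded by $b=2\epsilon^{-2}$. For $0\le t\le b$, Hoeffding's inequality gives
\[
\PP(|L_s|>t)\le2\,\EE e^{-|J_s|t^2/(2b^2)}\le2\big(1-\epsilon+\epsilon e^{-t^2/(2b^2)}\big)^{|A_s|}\le2e^{-cnt^2},
\]
and for $t>b$ the probability is zero. Hence $\EE|L_s|^q\le(Cq/n)^{q/2}$. Since $p_i\in[\epsilon,1-\epsilon]$, the number of supporters in $A_0$ takes any given value with probability at most $C/\sqrt n$. Jensen's inequality and the independence of the blocks now give
\[
\EE[|\zeta|^q;K=l]\le\EE\Big[\prod_s|L_s|^q;K=l\Big]\le\frac C{\sqrt n}\prod_s\EE|L_s|^q,
\]
as required. \hfill\qed

\bigskip

The second lemma constructs the virtual welfare.

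\begin{lemma}\label{lem-virtual}
There is an anonymous function $\Xi$ such that $W(h)=\EE[h\,(m(K)+\Xi)]$ for every anonymous flat $h$, and
\[
\|\Xi\|_{q,l}\le C_1\,n^{-1/(2q)}\,\frac{(1+|l-k|)\,q^{3/2}}{\sqrt n}\qquad\text{for all }q\ge1\text{ and all }l .
\]
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{lem-virtual}:}\\
Let $z=k-\EE K$. Put $x^*=0$ if $z\ge0$ and $x^*=1$ otherwise, so that $z(p_i-x^*)\ge0$ for all $i$. Let $\nu$ be $G_1$ conditioned on $\{x=x^*\}$. Let $\delta_j$ have density $x-p_j$ with respect to $G_j$, so that $\delta_j(V^+)=\sigma_j^2$. All the measures $\delta_j$, $\nu-G_j$ and $G_j-G_i$ are perturbations.

If agent $i$ draws from $\nu$, then $(K-k)+(z+p_i-x^*)=\sum_{j\ne i}(x_j-p_j)$. Multiplying $\nu P_{-i}$ by this function therefore gives the measure
\[
\sum_{j\ne i}\nu\,\delta_jP_{-ij}=\sum_{j\ne i}\delta_jP_{-i}+R_i,\qquad\text{where }R_i=\sum_{j\ne i}\delta_j(\nu-G_j)P_{-ij}.
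\]
Integrate an anonymous flat $h$ against it. By (\ref{eq-flat}), $\langle h,\delta_jP_{-i}\rangle=\sigma_j^2w_i$ and $\langle h,\nu P_{-i}\rangle=\EE h-(p_i-x^*)w_i$. Rearranging, we obtain
\begin{equation}\label{eq-identity}
\tau_iw_i=(z+p_i-x^*)\,\EE h+\langle(K-k)h,\nu P_{-i}\rangle-\langle h,R_i\rangle,
\end{equation}
where $\tau_i=\sigma^2-\sigma_i^2+(z+p_i-x^*)(p_i-x^*)\ge cn$.

Let $\beta$ be the average of the $u_i$ with weights $\sigma_i^2/\tau_i$, and put $b_i=\sigma_i^2(u_i-\beta)/\tau_i$. Then $\sum_ib_i=0$ and $|b_i|\le C/n$. By (\ref{eq-W}),
\[
W(h)=\mu\,\EE h+\beta\,\EE[h(K-\EE K)]+\sum_ib_i\tau_iw_i .
\]
Substituting (\ref{eq-identity}) gives, for an affine function $a$ that does not depend on $h$,
\begin{equation}\label{eq-decomp}
W(h)=\EE[h\,a(K)]+\Big\langle(K-k)h,\sum_ib_i\nu P_{-i}\Big\rangle-\Big\langle h,\sum_ib_iR_i\Big\rangle .
\end{equation}

Because $\sum_ib_i=0$, each of the two sums contains one more perturbation than is apparent. First, $G_iP_{-i}$ does not depend on $i$, so
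\[
\sum_ib_i\nu P_{-i}=\sum_ib_i(\nu-G_i)P_{-i}.
\]
Second, choose for each $j$ some $j'\ne j$. For $i\ne j,j'$ we have $P_{-ij}=P_{-jj'}+(G_{j'}-G_i)P_{-ijj'}$, so
\[
\sum_ib_iR_i=-\sum_jb_j\delta_j(\nu-G_j)P_{-jj'}+\sum_j\sum_{i\ne j,j'}b_i\,\delta_j(\nu-G_j)(G_{j'}-G_i)P_{-ijj'} .
\]
In the last two displays, the absolute values of the coefficients of terms with one, two and three perturbations sum to at most $C$, $C$ and $Cn$, respectively. By Lemma \ref{lem-smooth}, (\ref{eq-decomp}) takes the form $W(h)=\EE[h(a(K)+\Xi_0)]$, where $\Xi_0$ is anonymous and
\[
\|\Xi_0\|_{q,l}\le Cn^{-1/(2q)}\Big(|l-k|\Big(\frac qn\Big)^{1/2}+\frac qn+n\Big(\frac qn\Big)^{3/2}\Big).
\]
Finally, $h=\mathbf 1\{K=l\}$ is anonymous and flat, so $m(K)=a(K)+\EE(\Xi_0\mid K)$. The function $\Xi=\Xi_0-\EE(\Xi_0\mid K)$ satisfies $\|\Xi\|_{q,l}\le2\|\Xi_0\|_{q,l}$ and has the required properties. \hfill\qed

\bigskip

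To prove the theorem, let $h=f-f^{(k)}$. Then $|h|\le1$ and $h\,m(K)=-|h|\,|m(K)|$. By Lemma \ref{lem-virtual},
\[
W(h)+\frac\gamma2\EE|h|\le\EE\Big[|h|\Big(|\Xi|-\frac{|m(K)|}2\Big)\Big]\le\sum_lI_l,
\]
where $I_l=\EE[(|\Xi|-|m(l)|/2)^+;K=l]$. For $y\ge0$, $b>0$ and $q\ge1$ we have $(y-b)^+\le y^q/b^{q-1}$. Hence
\[
I_l\le\frac t{\sqrt n}\Big(\frac{2t}{|m(l)|}\Big)^{q-1},\qquad\text{where }t=\frac{C_1(1+|l-k|)q^{3/2}}{\sqrt n}.
\]
When $q=1$ the bound reads $I_l\le t/\sqrt n$, and it holds even if $m(l)=0$.

For $l\in\{k-1,k\}$ take $q=\max\{1,c_1(n\gamma^2)^{1/3}\}$, with $c_1$ so small that $2t/\gamma\le1/e$ whenever $q>1$. Then
\[
I_l\le\frac Cn\,q^{3/2}e^{1-q}\le\frac Cn\exp\big(-c(n\gamma^2)^{1/3}\big).
\]
For every other $l$, (\ref{eq-m}) gives $|m(l)|\ge\epsilon(1+|l-k|)/3$. Take $q=c_2n^{1/3}$, with $c_2$ so small that $2t/|m(l)|\le1/e$. As $|m(l)|\le n/\epsilon$, these terms sum to at most $Cn^{3/2}\exp(-c_2n^{1/3})$. Since $\gamma\le1/\epsilon$, this is within the claimed bound. \hfill\qed

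\subsection{Proof of Theorem \ref{thm-lower}}\label{app-lower}

Here constants depend only on the types and the shares, and we index stakes by types. A \emph{virtual value} is a tuple $\varphi=(\varphi_t)$, with $\varphi_t\in L^1(F_t)$, such that $\int\varphi_t\,dF_t^\pm=\pm U_t^\pm$. Let $t(i)$ be the type of agent $i$, and let $\Phi$ be the conditional expectation of $\sum_i\varphi_{t(i)}(\tilde v_i)$ given the unordered profile. Define
\[
\Phi^*=\max\{\Phi,0\}\,\mathbf 1\{K=k-1\}+\max\{-\Phi,0\}\,\mathbf 1\{K=k\}.
\]
This measures how strongly $\Phi$ disagrees with majority rule at the two vote counts next to the threshold. The proof consists of three lemmas.

\begin{lemma}\label{lem-dual}
$\Wan-\Word\ge\frac12\inf_\varphi\EE\Phi^*$.
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{lem-dual}:}\\
Let $\mathcal H$ be the set of anonymous $h$ with values in $[0,1]$ on $\{K=k-1\}$, with values in $[-1,0]$ on $\{K=k\}$, and equal to zero elsewhere. It is convex and weak$^*$ compact in $L^\infty$. The expression
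\[
\EE\Big[h\sum_i\varphi_{t(i)}(\tilde v_i)\Big]=\sum_tn_t\int Q_t^h\varphi_t\,dF_t
\]
is affine and continuous in each of $h$ and $\varphi$, and the virtual values form a convex set. By the minimax theorem \citep{Sion}, the maximum over $h$ and the infimum over $\varphi$ can be interchanged.

The maximum over $h$ is $\EE\Phi^*$. If every $Q_t^h$ is almost surely constant on each of $V^+$ and $V^-$, then the infimum over $\varphi$ is $W(h)$. Otherwise it is $-\infty$, as we see by subtracting from $\varphi_t$ large multiples of $Q_t^h-\EE_{F_t}(Q_t^h\mid x)$. So some $h\in\mathcal H$ is flat up to null sets and has $W(h)=\inf_\varphi\EE\Phi^*$.

Take an anonymous Borel version of $h$ that satisfies the defining bounds everywhere. The values at which flatness fails form a set that is null for all types. Before applying $h$, replace each such report by a fixed non-exceptional report of the same sign. This makes $h$ flat, and preserves anonymity and welfare.

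The SCF $f^{(k)}+h/2$ is zero for $K<k-1$, at most $1/2$ for $K=k-1$, at least $1/2$ for $K=k$, and one for $K>k$. All powers are therefore non-negative, so it is BIC. Its welfare is $\Word+W(h)/2$. \hfill\qed

\bigskip

By (\ref{eq-m}), and since $m(0)\le-cn$ and $m(n)\ge cn$, the ratio $k/n$ is bounded away from $0$ and $1$. So there is $\omega\in[1/C,C]$ such that the distributions $\hat F_t$, with densities proportional to $\omega^{x}$ with respect to $F_t$, satisfy $\sum_tn_t\hat p_t=k$, where $\hat p_t=\hat F_t(V^+)$. Let $\|\varphi\|=\sum_t\int|\varphi_t|\,d\hat F_t$. Every virtual value has $\|\varphi\|\ge c$.

For $0<r\le1/2$ and a Borel function $X:V\to[1-r,1+r]$, let $F_t^X$ be the distribution with density proportional to $X$ with respect to $\hat F_t$. Call $X$ an \emph{$r$-tilt} if $\sum_tn_tF_t^X(V^+)=k$, and put
\[
\Psi(X)=\sum_t\alpha_t\int\varphi_t\,dF_t^X .
\]
The next lemma shows that if $\EE\Phi^*$ is very small then $\Psi$ is small on all tilts.

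\begin{lemma}\label{lem-tilt}
There is a constant $C_2$ such that the following holds for all large $n$ and all $r\in(0,1/2]$. If $\EE\Phi^*\le\PP(K=k)\,n^{-3}e^{-4nr^2}$, then $|\Psi(X)|\le C_2\|\varphi\|/n$ for every $r$-tilt $X$.
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{lem-tilt}:}\\
Let $\hat\PP$ and $\PP^X$ be the laws of the profile under $(\hat F_t)$ and $(F_t^X)$. Their densities with respect to $\PP$ are anonymous. So $\Phi$ is the conditional expectation of $\sum_i\varphi_{t(i)}(\tilde v_i)$ given the unordered profile under these laws as well.

The density $d\hat\PP/d\PP$ is proportional to $\omega^K$. It is at most $1/\PP(K=k)$ on $\{K=k\}$, and hence at most $C/\PP(K=k)$ on $\{K=k-1\}$. Thus $\hat\EE\Phi^*\le Cn^{-3}e^{-4nr^2}$.

The density $L=d\PP^X/d\hat\PP$ is a product of $n$ independent factors, each at most $3$ and with mean at most $1+4r^2$ under $\PP^X$. Let $\Lambda=n^2e^{4nr^2}$. Splitting according to whether $L\le\Lambda$, we get
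\begin{equation}\label{eq-tilted}
\EE^X\Phi^*\le\Lambda\,\hat\EE\Phi^*+\frac1\Lambda\sum_i\EE^X\big[|\varphi_{t(i)}(\tilde v_i)|\,L\big]\le\frac{C\|\varphi\|}n .
\end{equation}

Next we claim that for $l\in\{k-1,k\}$,
\begin{equation}\label{eq-bernoulli}
\PP^X(K=l)\ge\frac cn\qquad\text{and}\qquad\PP^X(x_i=1\mid K=l)=\PP^X(x_i=1)+O\Big(\frac1n\Big).
\end{equation}
Such estimates are classical \citep{Hajek}, and we include a short argument. It uses the theorem of \citet{Darroch} that every mode of a sum of independent Bernoulli variables is within $1$ of its mean. Let $B$ be $K$ or $K-x_i$, let $j$ be an integer within $2$ of $\EE^XB$, and put $s=\PP^X(B=j-1)/\PP^X(B=j)$. Multiplying the odds of all summands by $s$ makes $j-1$ and $j$ equally likely, so by log-concavity both become modes. The mean has therefore moved by at most $3$. All success probabilities under $\PP^X$ lie in $[c,1-c]$, so $s=1+O(1/n)$. With $B=K-x_i$, Bayes' rule gives the second estimate. With $B=K$ we get the first, because $\EE^XK=k$ and a mode has probability at least $1/(n+1)$.

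By (\ref{eq-bernoulli}), $\EE^X(\Phi\mid K=l)=n\Psi(X)+O(\|\varphi\|)$ for both values of $l$. By (\ref{eq-tilted}) and (\ref{eq-bernoulli}), the left side is at most $C\|\varphi\|$ for $l=k-1$ and at least $-C\|\varphi\|$ for $l=k$. The lemma follows. \hfill\qed

\bigskip

The last lemma shows that $\Psi$ cannot vanish beyond third order. It is the only place where genericity is used.

\begin{lemma}\label{lem-cubic}
There are $c_3,r_0>0$ such that, for all large $n$, all $r\in(0,r_0]$ and every virtual value $\varphi$, the supremum of $|\Psi|$ over $r$-tilts is at least $c_3r^3\|\varphi\|$.
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{lem-cubic}:}\\
Denote the supremum by $\eta$ and put $\tau=\eta r^{-3}+r\|\varphi\|$. It suffices to prove that $\|\varphi\|\le C\tau$, since for small $r$ the term $Cr\|\varphi\|$ can be moved to the left side.

\medskip
\underline{Step 1:} Coordinates.\\
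For bounded Borel $X$ define
\[
a_t(X)=\int X\,d\hat F_t,\qquad b_t(X)=\int X\,(x-\hat p_t)\,d\hat F_t,\qquad \ell_t(X)=\int X\varphi_t\,d\hat F_t .
\]
The $2T$ measures $F_t^\pm$ are linearly independent, and $(a_t,b_t)$ is obtained from $(F_t^+,F_t^-)$ by a matrix whose inverse is bounded uniformly in $n$. So there are functions $g_s,g_s'$, bounded by $C$, with
\[
a_t(g_s)=b_t(g_s')=\mathbf 1_{s=t},\qquad a_t(g_s')=b_t(g_s)=0 .
\]
Let $\mathcal N$ be the common kernel of all the $a_t$ and $b_t$. Every bounded $X$ can be written as
\begin{equation}\label{eq-coords}
X=X^\circ+\sum_s\big(a_s(X)g_s+b_s(X)g_s'\big),\qquad X^\circ\in\mathcal N,\quad\|X^\circ\|_\infty\le C\|X\|_\infty .
\end{equation}
In particular $1=1^\circ+\sum_sg_s$. Put $A_{ts}=\ell_t(g_s)$ and $B_{ts}=\ell_t(g_s')$.

Take $y\in\mathcal N$ and $z,\xi\in\RR^T$ with $\sum_t\alpha_t\xi_t=0$, all three of sup norm at most $cr$, and let
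\[
X=1^\circ+y+\sum_se^{z_s}(g_s+\xi_sg_s').
\]
Then $a_t(X)=e^{z_t}$ and $F_t^X(V^+)=\hat p_t+\xi_t$, so $X$ is an $r$-tilt if $c$ is small. Moreover,
\begin{equation}\label{eq-Psi}
\Psi(X)=\sum_t\alpha_te^{-z_t}\ell_t(1^\circ+y)+\Theta(z,\xi),
\end{equation}
where
\[
\Theta(z,\xi)=\sum_{t,s}\alpha_t(A_{ts}+B_{ts}\xi_s)\,e^{z_s-z_t}.
\]

\underline{Step 2:} The low-order terms are small.\\
Comparing $y$ with $0$ in (\ref{eq-Psi}) gives $|\sum_t\alpha_te^{-z_t}\ell_t(y)|\le2\eta$. Now compare $z=0$ with the vector whose only non-zero coordinate is $z_t=cr$. By linearity in $y$ we obtain
\begin{equation}\label{eq-kernel}
|\ell_t(y)|\le C\eta r^{-2}\|y\|_\infty\le C\tau\|y\|_\infty\qquad\text{for all }y\in\mathcal N .
\end{equation}
Set $y=0$ and view $\Psi$ as a function of $(z,\xi)$ on the subspace $\sum_t\alpha_t\xi_t=0$. Its fourth derivatives near the origin are $O(\|\varphi\|)$. Its Taylor polynomial of degree three is thus bounded by $\eta+Cr^4\|\varphi\|$ on the ball of radius $cr$. By rescaling and the equivalence of norms on cubic polynomials, all its coefficients are $O(\tau)$. By (\ref{eq-kernel}), $\ell_t(1^\circ)=O(\tau)$. Hence the Taylor polynomial of degree three of $\Theta$ also has coefficients $O(\tau)$.

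\medskip
\underline{Step 3:} The low-order terms determine $\varphi$.\\
The map from $(A,B)$ to the latter polynomial is linear and depends only on the shares. We claim that on its kernel $A$ is diagonal and $B$ is a multiple of the identity.

Suppose that the polynomial vanishes, and let $s\ne t$. At $\xi=0$, the coefficients of $z_sz_t$ and of $z_s^2z_t$ give
\[
\alpha_tA_{ts}+\alpha_sA_{st}=0\qquad\text{and}\qquad\alpha_tA_{ts}-\alpha_sA_{st}=0,
\]
so $A_{ts}=0$. In the part that is linear in $\xi$, the coefficient of $z_sz_t$ gives $\alpha_tB_{ts}\xi_s+\alpha_sB_{st}\xi_t=0$. If $T\ge3$ then $\xi_s$ and $\xi_t$ can be chosen freely, so $B_{ts}=0$. If $T=2$ then the coefficient of $z_s$ gives in addition $\alpha_tB_{ts}\xi_s-\alpha_sB_{st}\xi_t=0$, with the same conclusion. What remains is that $\sum_t\alpha_tB_{tt}\xi_t=0$ whenever $\sum_t\alpha_t\xi_t=0$, so the $B_{tt}$ are all equal. This proves the claim.

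It follows that the actual pair $(A,B)$ is within $C\tau$ of a pair $(\operatorname{diag}(d_t),\beta I)$. By (\ref{eq-coords}) and (\ref{eq-kernel}), $|\ell_t(X)-d_ta_t(X)-\beta b_t(X)|\le C\tau\|X\|_\infty$ for all bounded $X$. Equivalently,
\[
\int\big|\varphi_t-d_t-\beta(x-\hat p_t)\big|\,d\hat F_t\le C\tau .
\]
The same bound holds when $\varphi_t$ is replaced by its conditional expectation given $x$, which is $u_tx-U_t^-$. Consequently $|u_t-\beta|\le C\tau$ for all $t$, and $\|\varphi\|\le C+C\tau$. The stakes are not all equal, so the first inequality gives $\tau\ge c$. The second then gives $\|\varphi\|\le C\tau$. \hfill\qed

\bigskip

To finish, choose $\lambda$ with $c_3\lambda^3>C_2$ and let $r=\lambda n^{-1/3}$. For large $n$, the conclusions of Lemmas \ref{lem-tilt} and \ref{lem-cubic} are incompatible. So every virtual value violates the hypothesis of Lemma \ref{lem-tilt}, and Lemma \ref{lem-dual} yields
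\[
\Wan-\Word\ge\frac12\,\PP(K=k)\,n^{-3}\exp\big(-4\lambda^2n^{1/3}\big).
\]
This proves the theorem. \hfill\qed

\end{document}
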